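# Renormalization of twist-two operators and the two master equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The master equation determines the gauge-variant counter-terms of a twist-two operator only up to an arbitrary polynomial in the gauge field. We prove that, to all orders and in every linear covariant gauge, this polynomial is the Noether current of a colour-singlet potential. At one loop we find the potential for all spins, any number of gluons and any momentum transfer. It is a Wilson loop traversed one way with the gauge field and back with half the gauge field. At zero momentum transfer the same loop gives the complete two-loop gauge-variant counter-term of the quark operator, and the leading power of the number of flavours at every loop order.

## 1 Introduction

The renormalization of non-abelian gauge theories took its present form when BRS symmetry was recast as a quadratic master equation. The account given in Zinn-Justin (1999) ends with the gauge-invariant operators needed for deep-inelastic scattering. Their counter-terms are either gauge invariant or generated by a change of variables. This was conjectured by Kluberg-Stern and Zuber (1975) and established by Joglekar and Lee (1976), Henneaux (1993), and Barnich, Brandt and Henneaux (1995).

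The theorem does not say which change of variables occurs. Yet the resulting "alien" operators must be known before splitting functions can be extracted from off-shell Green's functions, and each new loop requires alien vertices with one more leg.

The first vertices were found by Dixon and Taylor (1974) and by Hamberg and van Neerven (1992). Falcioni and Herzog (2022) derived constraints from generalized BRS and anti-BRS symmetries and solved them spin by spin. Falcioni, Herzog, Moch and Van Thurenhout (2024) reached all spins at one loop, up to five legs, by matching an ansatz to low moments. Gehrmann, von Manteuffel and Yang (2023, 2024) computed five legs at one loop and three legs at two loops. The recent four-loop singlet splitting functions (arXiv:2612.35710) involve in addition four legs at two loops. To our knowledge, no formula for an arbitrary number of legs was available at any loop order.

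We prove three results.

**I.** To all orders, the alien operator derives from a colour-singlet potential. This gives the general solution of the Falcioni–Herzog constraints for all spins, multiplicities and colour structures (sections 4 and 5).

**II.** The one-loop potential is the Wilson loop (6.8). It generates every one-loop alien vertex, forward or not (section 6).

**III.** The same loop governs the forward terms of order $n_f^{l-1}$ at $l$ loops, for every $l$. For the gluon operator we sum them in closed form (section 7).

We do not treat higher twist, and beyond one loop we do not compute the lower powers of $n_f$.

## 2 Classical action, quantization and operators

We work in euclidean space of dimension $d=4-2\varepsilon$, with a compact simple Lie algebra $\mathfrak g$ and $n_f$ massless Dirac quarks. A dot denotes the invariant scalar product, and brackets are graded. We write $\hat X={\rm ad}\,X$, so that $\hat X^T=-\hat X$ and ${\rm tr}\,\hat X\hat Y=-C_A\,X\cdot Y$. The action

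$$S_{\rm inv}=\int\Big(\frac1{4g^2}F_{\mu\nu}\cdot F_{\mu\nu}+\bar\psi\gamma_\mu D_\mu\psi\Big),\qquad D_\mu=\partial_\mu+A_\mu,$$

is invariant under $\delta_\omega A_\mu=D_\mu\omega$, $\delta_\omega\psi=-\omega\psi$. We set $a=g^2/16\pi^2$ and take the renormalization scale equal to one.

*Quantization.* In a linear covariant gauge,

$$S=S_{\rm inv}+\int\Big(\partial_\mu\lambda\cdot A_\mu-\tfrac12\xi g^2\lambda\cdot\lambda-\partial_\mu\bar C\cdot D_\mu C\Big).\tag{2.1}$$

The BRS and anti-BRS transformations act on $A_\mu$ and on the quarks as gauge transformations with parameters $C$ and $\bar C$. On the other fields,

$$\begin{aligned}sC&=-\tfrac12[C,C],& s\bar C&=\lambda,& s\lambda&=0,\\ \bar s\bar C&=-\tfrac12[\bar C,\bar C],& \bar sC&=-\lambda-[\bar C,C],& \bar s\lambda&=-[\bar C,\lambda].\end{aligned}\tag{2.2}$$

They are nilpotent and anticommute. Both leave $S$ invariant, because the integrand in (2.1) equals $\frac12s\bar s(A_\mu\cdot A_\mu)-\frac12\xi g^2\lambda\cdot\lambda$.

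*Operators.* Introduce the null vectors $\Delta=(e_1+ie_2)/\sqrt2$ and $n=(e_1-ie_2)/\sqrt2$, with $n_\mu\Delta_\mu=1$. The subscripts $+$ and $n$ denote contraction with $\Delta$ and $n$, and $\perp$ denotes the remaining directions. **The symbols $A$, $\partial$, $D$ without an index mean $A_+$, $\partial_+$, $D_+$.**

A twist-two operator of spin $N\ge2$ is a gauge-invariant local scalar built from the fields and $\Delta$, without $\gamma_5$ or Levi-Civita tensor, of degree $N$ in $\Delta$ and of dimension $N+2$. The basic examples are, for even $N$,

$$O_g=\frac1{2g^2}F_{\mu+}\cdot D^{N-2}F_{\mu+},\qquad O_q=\bar\psi\gamma_+D^{N-1}\psi.\tag{2.3}$$

To insert an operator $O$ we add $\int\rho\,O$ to the action and work to first order in the source $\rho(x)$. The forward case is $\rho=1$.

## 3 Renormalization

Let $\sigma$ be either $s$ or $\bar s$, and introduce a source $K_\Phi$ for the variation of each field $\Phi$. The action

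$${\cal S}=S+\int\rho\,O-\sum_\Phi\int K_\Phi\,\sigma\Phi$$

satisfies the master equation, written with left derivatives,

$$({\cal S},{\cal S})\equiv\sum_\Phi\int\frac{\delta{\cal S}}{\delta K_\Phi}\frac{\delta{\cal S}}{\delta\Phi}=0.\tag{3.1}$$

The bracket also denotes the associated symmetric bilinear form. We use dimensional regularization with minimal subtraction, and rely on two standard facts.

(a) Counter-terms are local, covariant colour singlets of ghost number zero. They have the canonical dimension and are polynomial in $\xi$ at each order. Local changes of variables have unit Jacobian (Breitenlohner and Maison 1977).

(b) For $\sigma=s$ and $\rho=0$, the renormalized action is the initial action written in terms of bare fields, sources and parameters (Zinn-Justin 1975).

*Stability.* The renormalized action satisfies (3.1) for either choice of $\sigma$. We recall the argument, which needs no cohomology.

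Let ${\cal S}_l$ contain the counter-terms up to $l$ loops, and suppose that $({\cal S}_l,{\cal S}_l)$ starts at order $l+1$. By (a), the one-particle irreducible functional satisfies $(\Gamma_l,\Gamma_l)=({\cal S}_l,{\cal S}_l)$ at that order. The right side is a sum of brackets of two counter-terms, hence a pure pole. The pole of the left side is $2({\cal S},\Gamma_{\rm div})$. Thus ${\cal S}_l-\Gamma_{\rm div}$ satisfies (3.1) up to $l+1$ loops.

We denote by $\Sigma$ the part of the renormalized action linear in $\rho$, expressed in bare variables. At $K_\Phi=0$ it is the same for both choices of $\sigma$, since the diagrams are the same. It is therefore constrained by two master equations.

## 4 BRS symmetry on a light ray

The algebra behind the problem is one-dimensional, and we describe it first. Consider polynomials in the variables $\partial^kA$, of weight $k+1$, and $\partial^kC$, of weight $k$, with values in $\mathbb C$ or in $\mathfrak g$. The differential is $s$ in the first case and $s+[C,\cdot\,]$ in the second.

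Since $s\partial^kA=\partial^{k+1}C+\cdots$, we may take $\partial^kA$, $s\partial^kA$ and $C$ as generators. The first two families form contractible pairs. The cohomology thus reduces to that of the Lie algebra, which sits at weight zero. With Whitehead's lemma this gives:

**(H)** *Every closed polynomial of positive weight is exact. For $\mathfrak g$-valued polynomials the cohomology vanishes at ghost numbers zero and one, in all weights.*

*Alien operators.* Let $G$ be a $\mathfrak g$-valued polynomial in the $\partial^kA$, linear in the $\partial^k\rho$ and of total weight $N-1$, where $\partial^k\rho$ has weight $k$. Define

$$R\,\omega=\delta_\omega G-[G,\omega].\tag{4.1}$$

By (H), $R$ determines $G$. Let $K_\mu$ be the source of $sA_\mu$, and put

$$E=\Delta_\mu\frac{\delta S_{\rm inv}}{\delta A_\mu}=-\frac1{g^2}D_\mu F_{\mu+}+\text{quark current}.$$

The change of variables $A_\mu\mapsto A_\mu+\Delta_\mu G$ generates the alien operator

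$${\cal A}[G]=\int\big(E\cdot G+(K_++\partial\bar C)\cdot RC\big).\tag{4.2}$$

Because $E$ is covariant,

$$\delta_\omega\int E\cdot G=\int E\cdot R\,\omega.\tag{4.3}$$

Equation (4.1) is the generalized BRS relation of Falcioni and Herzog. Their anti-BRS constraint is the symmetry of the ghost kernel:

$$\int\partial\omega_1\cdot R\,\omega_2=\int\partial\omega_2\cdot R\,\omega_1.\tag{4.4}$$

*Potentials.* We call *potential* a colour-singlet polynomial $y$ of weight $N$ in the $\partial^kA$. Its gauge variation contains only derivatives of $\omega$. It therefore has a unique Noether current $G_y$, defined by

$$\delta_\omega\int\rho\,y=\int G_y\cdot\partial\omega.\tag{4.5}$$

We claim that *(4.4) holds if and only if $G=G_y$ for a potential $y$, which is then unique.* From (2.2) and (4.1),

$$s\int G\cdot\partial C=\int\big(sG\cdot\partial C-G\cdot[\partial C,C]\big)=-\int\partial C\cdot RC.\tag{4.6}$$

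As $C$ anticommutes, the right side vanishes exactly when (4.4) holds. So (4.4) is a Wess–Zumino consistency condition, and $s^2=0$ shows that every $G_y$ satisfies it.

Conversely, assume (4.4) and integrate by parts to write $\int G\cdot\partial C=\int\rho\,\vartheta$. Since $\rho$ is arbitrary, $s\vartheta=0$. By (H), $\vartheta=sy$ for a unique $y$. This $y$ is a singlet because $\vartheta$ vanishes for constant $C$. The claim follows.

*Forward case.* Suppose that a colour-covariant $G$ is given only at $\rho=1$ and satisfies (4.4). Then (4.6) gives $s(G\cdot\partial C)=\partial\chi$, with $\chi$ closed and of weight $N-1>0$. Using (H) twice, we get $\chi=s\chi'$ and $G\cdot\partial C-\partial\chi'=sy$. Averaging over the group makes $y$ a singlet, and $G=G_y$.

If $G_y=0$, then $sy=\partial\chi$, and the same two steps give $y=\partial\chi'$. Forward solutions of (4.4) are therefore in one-to-one correspondence with potentials modulo total derivatives. Their number is $c_N-c_{N-1}$, where Molien's formula gives, with normalized Haar measure,

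$$\sum_Nc_Nq^N=\int dh\prod_{k\ge1}\det\big(1-q^k{\rm Ad}\,h\big)^{-1}.\tag{4.7}$$

For example, a cubic potential built on $f_{abc}$ is an antisymmetric polynomial of degree $N-3$ in three momenta of zero sum. It is the Vandermonde determinant times a polynomial in the invariants of degrees two and three. For even $N$ this leaves $\lfloor N/6\rfloor$ constants, at any loop order.

## 5 The two master equations

*The BRS equation.* Take $\sigma=s$. No vertex contains $\lambda$, and $\bar C$ enters the vertices only through $\tilde K_\mu=K_\mu+\partial_\mu\bar C$. The same is then true of $\Sigma$.

Give $C$ dimension zero, and define the twist of a factor as its dimension minus the number of vectors $\Delta$ contracted with it. The twists in each term of $\Sigma$ add up to two. They are as follows.

- $\partial_\mu$ and $A_\mu$ have twist zero if contracted with $\Delta$, and one otherwise.
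- $\tilde K_\mu$ has twist two if contracted with $\Delta$, and three otherwise.
- The source of $sC$ has twist four.
- A spinor bilinear absorbs at most one $\Delta$. Its twist is at least two, and at least three if it contains a source.

Consequently

$$\Sigma=\Sigma_0(A_\mu,\psi,\bar\psi)+\int\tilde K_+\cdot X,$$

where $X$ is a polynomial in the $\partial^kA$, linear in the $\partial^kC$ and in the $\partial^k\rho$.

Equation (3.1) now says that the modified transformation $A_\mu\mapsto D_\mu C-\Delta_\mu X$ is nilpotent and leaves $S_{\rm inv}+\Sigma_0$ invariant, to first order in $\rho$. Explicitly,

$$sX+[C,X]=0,\qquad s\Sigma_0=\int E\cdot X.$$

Applying (H) to the coefficient of each $\partial^k\rho$ gives $X=RC$ for a unique $G$. By (4.3), $\Sigma_0-\int E\cdot G$ is then gauge invariant. We have recovered the Joglekar–Lee form

$$\Sigma=\int\rho\,O'+{\cal A}[G],\qquad O'\ \text{gauge invariant}.\tag{5.1}$$

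*The renormalized anti-BRS transformation.* Now take $\sigma=\bar s$ and $\xi\neq0$. The terms of the renormalized action linear in the sources define, at $\rho=0$, an odd derivation $\bar\delta=\bar s+O(a)$. At vanishing sources, the orders $\rho^0$ and $\rho^1$ of (3.1) read

$$\bar\delta S=0,\qquad\bar\delta\,\Sigma=\sum_\Phi\int Y_\Phi\frac{\delta S}{\delta\Phi}.\tag{5.2}$$

Here $S$ is (2.1) in bare variables, and the $Y_\Phi$ are local and linear in $\rho$.

We need only the terms with one $\bar C$, no $C$ and no quarks, and we may impose the field equation $\lambda=-\partial_\mu A_\mu/\xi g^2$. Dimension, ghost number and colour invariance then leave

$$\bar\delta A_\mu=\zeta D_\mu\bar C+t(A_\mu,\bar C),\qquad\bar\delta C=-\zeta\lambda+\zeta'\partial_\mu A_\mu+r(A_\mu,A_\mu),$$

with $\zeta=1+O(a)$, $t$ bilinear and $r$ symmetric bilinear. The identity $(\bar\delta-\zeta\bar s)S=0$ becomes

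$$\int\Big(\frac{\delta S}{\delta A_\mu}\cdot t(A_\mu,\bar C)+\partial_\mu\bar C\cdot D_\mu\big(\zeta'\partial_\nu A_\nu+r(A_\nu,A_\nu)\big)\Big)=0.$$

The term linear in the gauge field gives $\zeta'=0$. We evaluate the quadratic term on two transverse waves with momenta $p_1,p_2$, colours $X_1,X_2$ and non-orthogonal polarizations:

$$p_1^2\,X_1\cdot t(X_2,\bar C)+p_2^2\,X_2\cdot t(X_1,\bar C)+2g^2(p_1+p_2)^2\,\bar C\cdot r(X_1,X_2)=0.$$

The three invariants are independent, so $t=r=0$. Since $\Sigma$ does not contain $\lambda$, we may replace $\bar\delta\Sigma$ by $\zeta\bar s\Sigma$ in the terms considered.

*The anti-BRS equation.* Evaluate the second equation (5.2) on solutions of the field equations with $C=\psi=\bar\psi=0$. On such solutions $E=-\partial\lambda$. Using (4.3) and $\bar sC=-\lambda$, we find

$$0=\bar s\,\Sigma=\int\big(E\cdot R\bar C+\partial\bar C\cdot R\lambda\big)=\int\big(\partial\bar C\cdot R\lambda-\partial\lambda\cdot R\bar C\big).\tag{5.3}$$

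Because $\rho$ is arbitrary, this is a pointwise statement, and formal power series solutions may be used.

After elimination of $\lambda$, the field equations are

$$D_\mu F_{\mu\nu}+\xi^{-1}\partial_\nu\partial_\mu A_\mu=0,\qquad D_\mu\partial_\mu\bar C=0.$$

They can be solved for $\partial_3^2A_\nu$ and $\partial_3^2\bar C$. Hence $A_\nu$, $\partial_3A_\nu$ and $\bar C$ may be prescribed freely on the hyperplane $x_3=0$. So may $\lambda$, through $\partial_3A_3$.

The vector $\Delta$ is tangent to this hyperplane. All the variables $\partial^kA$, $\partial^k\lambda$, $\partial^k\bar C$ in (5.3) are therefore unconstrained, and (5.3) is the identity (4.4). It extends to $\xi=0$ because $G$ is polynomial in $\xi$ at each order. Section 4 now yields:

**Result I.** *For every twist-two operator and every $\xi$, to all orders in minimal subtraction,*

$$\Sigma=\int\rho\,O'+{\cal A}[G_y],\tag{5.4}$$

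*where $O'$ is gauge invariant and $y$ is a uniquely determined potential. The currents $G_y$ are exactly the solutions of (4.4).*

Equations (2.1), (4.2) and (4.5) also give, at $K=0$,

$${\cal A}[G_y]=\int G_y\cdot\Delta_\mu\frac{\delta S}{\delta A_\mu}-s\bar s\int\rho\,y.$$

Thus $y$ fixes both the term proportional to the field equation and the BRS-exact term.

## 6 The one-loop potential

All gluon operators, including total derivatives, are Taylor coefficients of

$$O(z_1,z_2)=\frac1{2g^2}\big(e^{z_1D}F_{\mu+}\big)\cdot\big(e^{z_2D}F_{\mu+}\big),\qquad z\equiv z_2-z_1.\tag{6.1}$$

We label the point $x+v\Delta$ by $v$. For a connection $B$ on this line, the adjoint Wilson line is defined by

$$\big(e^{(v'-v)(\partial+\hat B)}f\big)(v)=U_B(v,v')f(v').$$

It satisfies $U_B(v,v')^T=U_B(v',v)$.

*A plane-wave background.* Since $R$ determines $G$, it suffices to find the divergence linear in $K$ and $C$. By (5.1), this is a polynomial in the $+$ components of momenta and polarizations. We lose nothing by evaluating it on

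$$A_\mu=n_\mu A(u),\quad K_\mu=n_\mu\kappa(u),\quad C=\omega(u),\quad\rho=\rho(u),\qquad u=n_\mu x_\mu.$$

These functions are sums of exponentials, and the integral over $x$ expresses momentum conservation. The formulae below are understood as Taylor series in the external momenta. We keep $K$ to the left of $C$, treat $\kappa$ and $\omega$ as commuting, and put $\nu=\partial\omega$.

The background is flat, and $\partial_n$, $\partial_\perp$ commute with it. The covariant Laplacian and the Faddeev–Popov operator are

$$D_\mu D_\mu=\partial_\perp^2+2\partial_n(\partial+\hat A),\qquad M=\partial_\mu D_\mu=D_\mu\partial_\mu=\partial_\perp^2+2\partial_n\big(\partial+\tfrac12\hat A\big).\tag{6.2}$$

The ghost thus propagates in half the gauge field.

*Reduction to one trace.* Let $V_\mu$, $c$, $\bar c$ be the fluctuations. Integration over $\bar c$ imposes $Mc=-\partial_\mu[V_\mu,\omega]$. The vertex $-\int K_\mu\cdot[V_\mu,c]$ then becomes

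$$J(V)=\int\kappa\cdot\big[V_n,M^{-1}\partial_\mu[V_\mu,\omega]\big]=\int V_n\cdot\hat\kappa M^{-1}\hat\nu\,V_n+\text{terms with }\partial_\mu V_\mu.$$

Let $\frac12\int V\cdot O''V$ be the quadratic part of $\int\rho\,O$. The one-loop term we need is the connected gaussian average

$$\Gamma=-\Big\langle J(V)\;\tfrac12\!\int V\cdot O''V\Big\rangle_c .$$

With $f_{\mu\nu}=D_\mu V_\nu-D_\nu V_\mu$, the gluon kinetic operator $H$ is given by

$$g^2(HV)_\nu=-D_\mu f_{\mu\nu}-\xi^{-1}\partial_\nu\partial_\mu V_\mu.$$

The form $O''$ depends on $V$ only through $f_{\mu\nu}$, so both gluon propagators act on currents $j$ with $D_\mu j_\mu=0$. Applying $D_\nu$ to $HV=j$ gives $\partial_\mu V_\mu=0$. Moreover, (6.2) implies $D_\mu f_{\mu n}=MV_n-\partial_n\partial_\mu V_\mu$. Hence

$$\partial_\mu(H^{-1}j)_\mu=0,\qquad(H^{-1}j)_n=-g^2M^{-1}j_n.\tag{6.3}$$

The gauge parameter has dropped out. With $Q=-M^{-1}$,

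$$\Gamma=g^4\,{\rm Tr}\big(Q\hat\kappa\,Q\hat\nu\,Q\,O''_{nn}\big).\tag{6.4}$$

Here $O''_{nn}$ is the restriction of $O''$ to $V_\mu=n_\mu\phi$. For such a field $f_{\mu+}=\Delta_\mu\partial_n\phi+\partial^\perp_\mu\phi$, and therefore

$$O''_{nn}=\frac{-\partial_\perp^2}{2g^2}\big(e^{-z_1D}\rho\,e^{z_2D}+e^{-z_2D}\rho\,e^{z_1D}\big).$$

*Evaluation of the trace.* An infrared mass $m$ does not change the $m$-independent ultraviolet pole. We thus replace each $Q$ by

$$\int_0^\infty d\tau_i\;e^{-\tau_i(m^2-\partial_\perp^2)}\,e^{2\tau_i\partial_n(\partial+\hat A/2)}.$$

The last factor is a translation by $2\tau_i\partial_n$, accompanied by the Wilson line $U_{A/2}$. Likewise $e^{-z_1D}\rho\,e^{z_2D}$ is a translation by $z$, accompanied by $\rho\,U_A(z_1,z_2)$.

We compute the trace on plane waves $e^{ikx}$ and put $\tau=\tau_1+\tau_2+\tau_3$. For any power series $\varphi$,

$$\int\frac{d^dk}{(2\pi)^d}\,e^{-\tau k^2+izk_+}\varphi(ik_n)=(4\pi\tau)^{-d/2}\varphi\Big(-\frac z{2\tau}\Big).\tag{6.5}$$

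To see this, shift $k$ by $iz\Delta/2\tau$ and use $\Delta^2=n^2=0$. An additional factor $k_\perp^2$ gives $(1-\varepsilon)/\tau$.

The three translations thus become $-z\tau_i/\tau$, and the Wilson lines close into a loop. We obtain

$$\Gamma=\frac{g^2}2\int_0^\infty\frac{(1-\varepsilon)\,\tau\,d\tau}{(4\pi\tau)^{d/2}}\,e^{-\tau m^2}\,\big[\Xi(z_1,z_2)+\Xi(z_2,z_1)\big],\tag{6.6}$$

where, with $v=z_1+\alpha z$ and $v'=z_1+\beta z$,

$$\Xi(z_1,z_2)=\int\!\rho\!\int_{0\le\alpha\le\beta\le1}\!\!d\alpha\,d\beta\;{\rm tr}\big[U_A(z_1,z_2)\,U_{A/2}(z_2,v')\hat\kappa(v')\,U_{A/2}(v',v)\hat\nu(v)\,U_{A/2}(v,z_1)\big].$$

Now introduce

$$W(A,B)={\rm tr}\big[U_A(z_1,z_2)\,U_B(z_2,z_1)-1\big],$$

and let $W'$, $W''$ be its first two variations with respect to $B$, taken at $B=A/2$. By transposition, $\Xi(z_2,z_1)$ supplies the opposite ordering of $\hat\kappa$ and $\hat\nu$. The bracket in (6.6) is therefore $z^{-2}\int\rho\,W''(\kappa,\nu)$. The $\tau$ integral has the pole $1/16\pi^2\varepsilon$, so

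$$\Gamma_{\rm div}=\frac a{2\varepsilon z^2}\int\rho\,W''(\kappa,\partial\omega).\tag{6.7}$$

*The potential.* The function $W$ is invariant when $A$ and $B$ undergo the same gauge transformation. The actual variation of $B=A/2$ is $\frac12\partial\omega+[B,\omega]$, which differs from a gauge transformation by $-\frac12\partial\omega$. Hence the potential $y=W(A,A/2)$ has the current

$$\int G_y\cdot\kappa=-\frac12\int\rho\,W'(\kappa).$$

By (4.1), $\int\kappa\cdot R\omega$ is the variation of this expression when $\kappa$ also varies, by $[\kappa,\omega]$. The same invariance argument gives

$$\int\kappa\cdot R\,\omega=\frac14\int\rho\,W''(\kappa,\partial\omega).$$

The counter-term must cancel (6.7), which fixes the normalization.

**Result II.** *For every $\xi$, the one-loop potential of the operator (6.1) is*

$$\boxed{\;y=-\frac{2a}{\varepsilon}\;\frac{{\rm tr}\big[U_A(z_1,z_2)\,U_{A/2}(z_2,z_1)-1\big]}{(z_2-z_1)^2}\;}\tag{6.8}$$

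*Local form.* Define matrices $P_k$ in the adjoint representation by

$$P_0=1,\qquad P_{k+1}={\cal D}P_k\equiv\partial P_k+\hat AP_k-\tfrac12P_k\hat A.\tag{6.9}$$

Differentiation in $z$ shows that $U_A(0,z)U_{A/2}(z,0)=\sum_kz^kP_k/k!$. Since $O_g=\partial_z^{N-2}O(0,z)|_{z=0}$, the potential of $O_g$ is

$$y=\frac{aC_A}{\varepsilon N(N-1)}\,w_N,\qquad w_N=-\frac2{C_A}\,{\rm tr}\,P_N.\tag{6.10}$$

The operator $\cal D$ is antisymmetric for the product $\int{\rm tr}\,X^TY$, and a variation $\kappa$ of $B$ changes ${\cal D}X$ by $-X\hat\kappa$. The forward current $G_N$ of $w_N$ is therefore

$$\kappa\cdot G_N=-\frac1{C_A}\sum_{j+k=N-1}(-1)^j\,{\rm tr}\big(\hat\kappa\,P_j^TP_k\big).\tag{6.11}$$

Inserted in (4.2), this gives all gluon, quark and ghost alien vertices.

The recursion is solved explicitly in momentum space. Take $A=\sum_iA_i$ with $\partial A_i=x_iA_i$, and put $\ell_iX=\hat A_iX-\frac12X\hat A_i$. Then, for $k\ge1$,

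$$P_k=\sum_{p=1}^k\ \sum_{i_1,\dots,i_p}h_{k-p}\big(x_{i_1},\,x_{i_1}+x_{i_2},\,\dots,\,x_{i_1}+\dots+x_{i_p}\big)\;\ell_{i_p}\cdots\ell_{i_1}1,$$

where $h_j$ is the complete homogeneous symmetric polynomial of degree $j$.

*Comparison with known vertices.* For even $N$, the first two orders of (6.11) are

$$G_N=\partial^{N-2}A+\frac18\sum_{i+j=N-3}\Big[(-1)^i+3\binom{N-2}{i+1}-3\binom{N-2}{i}\Big][\partial^iA,\partial^jA]+\cdots$$

With (6.10) and the minus sign in $E$, this is the result of Hamberg and van Neerven, as written in equations (2.46) and (3.6) of Falcioni, Herzog, Moch and Van Thurenhout (2024).

Put $t_{ijk}={\rm tr}(\hat\kappa\hat A_i\hat A_j\hat A_k)$, $x_{12}=x_1+x_2$ and $x_{123}=x_{12}+x_3$. The cubic term of (6.11) is

$$-\frac1{4C_A}\sum_{\rm perm.}\Big[(5t_{321}-4t_{312})\,h_{N-4}(x_1,x_{12},x_{123})+(2t_{321}-t_{312})\,h_{N-4}(x_1,x_{12},-x_3)\Big].$$

Up to overall conventions, this is the two-quark, three-gluon vertex in equation (18) of Gehrmann, von Manteuffel and Yang (2024). Neither comparison was used in the derivation.

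## 7 Quark loops to all orders

We now take $\rho=1$ and $N$ even, and expand in $a$ at fixed $an_f$. In (2.3), $g$ is the renormalized coupling.

*The diagrams.* After integration over the quarks, this expansion is the loop expansion of an effective action. That action contains the quark loops, with or without $O_q$, together with their one-loop counter-terms. All other counter-terms are of relative order $a$. None of them contains both $K$ and quark fields, by power counting and section 5. The terms $a^ln_f^{l-1}$ of $R$ are therefore fixed by the one-loop diagrams of the effective action.

The quark loops are gauge-invariant functionals with no linear term. In a flat background their second variations equal the vacuum ones with $\partial_\mu$ replaced by $D_\mu$, and they annihilate pure gauge fluctuations.

The derivation of (6.3) thus still applies, with $g^2j_n$ replaced by $g^2_{\rm eff}(-D_\mu D_\mu)\,j_n$. Here $g_{\rm eff}^2=16\pi^2a_{\rm eff}$ is given by the usual vacuum polarization:

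$$\frac1{a_{\rm eff}(p^2)}=\frac1{a_0}+\frac b\varepsilon\,\Pi(\varepsilon)\Big(\frac{4\pi}{p^2}\Big)^{\varepsilon},\qquad\Pi(\varepsilon)=\frac{6\,\Gamma(1+\varepsilon)\Gamma(2-\varepsilon)^2}{\Gamma(4-2\varepsilon)}.\tag{7.1}$$

In this formula $1/a_0=1/a-b/\varepsilon$ and $b=\frac43T_Fn_f$, with $T_F$ the index of the quark representation.

Equation (6.4) keeps its form, with $g^4O''_{nn}$ replaced by a renormalized kernel. In the vacuum, this kernel is the $nn$ component of a symmetric tensor built from $k$ and $\Delta$, of degree $N$ in $\Delta$. At each order it is therefore a finite combination of operators

$$\partial_n^{\,j}\,D^{N-2+j}\,(-D_\mu D_\mu)^{-\gamma},\qquad j=0,1,2.\tag{7.2}$$

We may again insert a mass in all denominators. After Taylor expansion and angular averaging, the degree in $\Delta$ selects only logarithmically divergent terms. Since the kernel is finite as $\varepsilon\to0$, two infrared regularizations of such terms differ by a finite amount.

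*The trace.* Replace the power of $D$ in (7.2) by its generating function $e^{zD}$. Introduce a fourth proper time $\tau'$ for the last factor, continuing analytically in $\gamma$, and put $T=\tau+\tau'$.

By (6.2), the new factor is a translation by $2\tau'\partial_n$ accompanied by $U_A$. By (6.5), $\partial_n$ becomes $-z/2T$. The new factor therefore only shortens the loop, from $z$ to $z\tau/T$, and the trace equals

$$\int_0^\infty\tau^2d\tau\int_0^\infty\frac{\tau'^{\,\gamma-1}d\tau'}{\Gamma(\gamma)}\;\frac{e^{-Tm^2}}{(4\pi T)^{d/2}}\Big(-\frac z{2T}\Big)^j\,\Xi\Big(0,\frac{z\tau}T\Big).\tag{7.3}$$

Its coefficient of $z^{N-2+j}$ is a number times the coefficient of $z^{N-2}$ in $\Xi(0,z)$. Translation invariance gives $\Xi(z,0)=\Xi(0,-z)$, so for even $N$ this is the functional already met in (6.6). The potential is thus a multiple of $w_N$, for both $O_g$ and $O_q$.

*The coefficient for $O_g$.* Here the kernel is $16\pi^2(a_{\rm eff}^2/a)(-\partial_\perp^2)D^{N-2}$. We use (7.3) with $j=0$ and the extra factor $(1-\varepsilon)/T$. The proper-time integrals give

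$$\frac{1-\varepsilon}{(4\pi)^{d/2}}\;\frac{\Gamma(\gamma+\varepsilon)}{m^{2(\gamma+\varepsilon)}}\;\frac{N!}{\Gamma(N+1+\gamma)}.$$

Expand $a_{\rm eff}^2$ in powers of $x=a_0b/\varepsilon$, so that the $p$-th term has $\gamma=(p-1)\varepsilon$. The factor $a/\varepsilon$ in (6.10) is then replaced by the pole part of

$$-\frac{a_0}{ab}\sum_{p\ge1}(-x)^p\,{\cal F}(\varepsilon,p\varepsilon),\qquad{\cal F}(\varepsilon,v)=\Pi(\varepsilon)^{v/\varepsilon-1}\Big(\frac{4\pi}{m^2}\Big)^v\frac{(1-\varepsilon)\,\Gamma(1+v)\,N!}{\Gamma(N+1+v-\varepsilon)}.$$

The function ${\cal F}=\sum_k{\cal F}_k(\varepsilon)v^k$ is regular at the origin, because $\Pi(0)=1$. Put $\theta=ab/\varepsilon=x/(1+x)$. Then $a_0/a=1/(1-\theta)$ and $x\partial_x=\theta(1-\theta)\partial_\theta$, and the sum equals

$$\frac1b\sum_{k\ge0}{\cal F}_k(\varepsilon)\,\varepsilon^k\;\frac{\big[\theta(1-\theta)\partial_\theta\big]^k\theta}{1-\theta}.$$

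For $k\ge1$ the last fraction is a polynomial of degree $k$ in $\theta$, so the term has no pole. The term $k=0$ is $a{\cal F}_0(\varepsilon)/(\varepsilon-ab)$. Its pole part, order by order in $a$, is $a{\cal F}_0(ab)/(\varepsilon-ab)$.

Finally, every diagram with $O_q$ and no external quarks contains a quark loop. The potential of $O_q$ therefore vanishes at one loop, and at two loops it consists entirely of the term of order $n_f$.

**Result III.** *For $O_g$ and $O_q$, with $N$ even, the terms $a^ln_f^{l-1}$ of the potential are $\xi$-independent multiples of $w_N$, modulo total derivatives. In particular this holds for the complete two-loop potential of $O_q$. For $O_g$ these terms sum to*

$$y=\frac{C_A}{N(N-1)}\;\frac a{\varepsilon-ab}\;\frac{N!\;\Gamma(4-2ab)}{6\,\Gamma(N+1-ab)\,\Gamma(1+ab)\,\Gamma(1-ab)\,\Gamma(2-ab)}\;w_N.\tag{7.4}$$

Gehrmann, von Manteuffel and Yang (2023) use a single alien operator for the one-loop gluon and the two-loop quark counter-terms. Result III proves that this is correct for any number of legs. Their constant $Z_{qA}$, which is fixed by a two-point function, together with (6.11) then gives every two-loop alien vertex of the quark operator.

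## Bibliographical Notes

BRS symmetry and the master equation were introduced in

C. Becchi, A. Rouet and R. Stora, *Comm. Math. Phys.* 42 (1975) 127;
J. Zinn-Justin, Bonn lectures 1974, *Lecture Notes in Physics* 37 (Springer, Berlin 1975).

Our starting point is the review

J. Zinn-Justin, *Renormalization of gauge theories and master equation*, Saclay preprint T99/058 (1999).

For dimensional renormalization and the stability argument of section 3 see

P. Breitenlohner and D. Maison, *Comm. Math. Phys.* 52 (1977) 11, 39, 55;
B.L. Voronov and I.V. Tyutin, *Theor. Math. Phys.* 50 (1982) 218;
D. Anselmi, *Class. Quantum Grav.* 11 (1994) 2181.

The general form of operator counter-terms, and the method of contractible pairs behind (H), are found in

H. Kluberg-Stern and J.-B. Zuber, *Phys. Rev.* D12 (1975) 467, 3159;
S.D. Joglekar and B.W. Lee, *Ann. Phys.* 97 (1976) 160;
M. Henneaux, *Phys. Lett.* B313 (1993) 35;
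G. Barnich, F. Brandt and M. Henneaux, *Comm. Math. Phys.* 174 (1995) 93.

Anti-BRS symmetry, and the idea of writing gauge-dependent terms as $s\bar s$ of a bosonic functional, come from

G. Curci and R. Ferrari, *Phys. Lett.* 63B (1976) 91;
I. Ojima, *Prog. Theor. Phys.* 64 (1980) 625;
L. Baulieu and J. Thierry-Mieg, *Nucl. Phys.* B197 (1982) 477;
I.A. Batalin, P.M. Lavrov and I.V. Tyutin, *J. Math. Phys.* 31 (1990) 1487.

The first twist-two alien vertices appear in

J.A. Dixon and J.C. Taylor, *Nucl. Phys.* B78 (1974) 552;
R. Hamberg and W.L. van Neerven, *Nucl. Phys.* B379 (1992) 143.

The closest earlier work, to which the form (4.2) and the constraint (4.4) are due, is

G. Falcioni and F. Herzog, *JHEP* 05 (2022) 177, arXiv:2203.11181;
G. Falcioni, F. Herzog, S. Moch and S. Van Thurenhout, *JHEP* 11 (2024) 080, arXiv:2409.02870.

Direct calculations at fixed multiplicity, and their application at four loops, are in

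T. Gehrmann, A. von Manteuffel and T.-Z. Yang, *JHEP* 04 (2023) 041, arXiv:2302.00022; *PoS* LL2024 (2024) 087, arXiv:2409.10303;
*The four-loop singlet splitting functions in QCD*, arXiv:2612.35710.

For light-ray operators, and for their lowest non-forward gauge-variant counter-terms, see

I.I. Balitsky and V.M. Braun, *Nucl. Phys.* B311 (1989) 541;
V.M. Braun, A.N. Manashov, S. Moch and M. Strohmaier, arXiv:1901.06172.

The consistency condition, the proper-time treatment of plane waves and the summation of quark loops are borrowed, respectively, from

J. Wess and B. Zumino, *Phys. Lett.* 37B (1971) 95;
J. Schwinger, *Phys. Rev.* 82 (1951) 664;
A. Palanques-Mestre and P. Pascual, *Comm. Math. Phys.* 95 (1984) 277.
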